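# Thermally Induced Herringbone Order in Two Dimensions: A Rigorous Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orientational ordering is analyzed in the quantum anisotropic-planar-rotor model on the triangular lattice, and in an extension with $M$ rotors per site that has the same range, symmetry and mean-field theory. For the original model, $M=1$, we prove herringbone long-range order at small rotational constant $\Theta$, uniformly down to zero temperature. We also prove that the ground state is disordered when $\Theta$ exceeds $3/2$ in units of the coupling. For all sufficiently large finite $M$ we prove reentrance: for almost every $\Theta$ between 1 and 1.26, the system is disordered at a low and at a high temperature, and has long-range order in between. This order disappears if odd angular momenta are excluded. The main tool is a contour argument at equal time that needs no reflection positivity.

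## I. Motivation

Linear molecules adsorbed on graphite form herringbone structures, which are described by the anisotropic-planar-rotor (APR) model [1]. For light molecules the ordering competes with zero-point rotation. The rotational ground state has no quadrupole moment, whereas the first excited doublet is easily polarized, so heating may create order. Such reentrance was predicted and observed in solid HD [2], and it occurs in models of granular superconductors; see Ref. [3] for a review.

For the quantum APR model the question has had conflicting answers. Martoňák, Marx and Nielaba [4] found reentrance in mean-field theory, but their simulations showed only enhanced short-range order. They concluded that the long range of this order was an artifact of the approximation. Müser and Ankerhold [5] then inferred reentrance from ground-state simulations. Hetényi, Müser and Berne [6] found it by finite-size scaling when all angular momenta are allowed, and did not find it for even angular momenta. All this evidence is numerical or approximate. We know of no proof even that the quantum model has an ordered ground state.

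The usual rigorous methods do not apply directly. Lattice reflections also act on the molecules lying on the mirror line, which spoils the standard reflection positivity used in Ref. [7]. The six herringbone patterns are related by lattice rotations, so a domain cannot simply be flipped as in Peierls' argument. Pirogov–Sinai theory [8] has been extended to classical continuous spins [9] and to quantum perturbations of discrete spins [10], and Ref. [11] develops a quantum Peierls condition for spin systems. Here the variables are both continuous and quantum. Recent proofs of order by heating [12] concern classical lattice gases.

We prove that the original model has both ordered and disordered ground states, and that reentrance occurs in two dimensions once each site carries enough rotors. As in Ref. [13], we stay close to a mean-field limit without taking it.

Section II defines the model. Section III derives a criterion for order and two for disorder. Section IV verifies their hypotheses from mean-field theory. The theorems are stated in Sect. V, and Sect. VI lists what remains open.

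## II. The Rotor Model and Its Order Parameter

Let $e_0,e_1,e_2$ be the unit vectors at angles $2\pi j/3$. They generate a periodic triangular lattice $\Lambda$ of even side $L$, with $N=L^2$ sites and graph distance $|x-y|$. The quadrupolar coupling and $k_B$ are set to one, and $\beta=1/T$. Each site carries $M$ angles $\varphi_{xa}$, and we put
$$m_x=\frac1M\sum_{a=1}^M e^{2i\varphi_{xa}} .$$
With $\phi_{xy}$ the direction of a bond, the Hamiltonian is
$$H=-\Theta\sum_{x,a}\frac{\partial^2}{\partial\varphi_{xa}^2}+\frac1M\sum_{\langle xy\rangle}\sum_{a,b}\cos(2\varphi_{xa}+2\varphi_{yb}-4\phi_{xy})-\frac{\lambda M}{2}\sum_x|m_x|^2 .\tag{2.1}$$
For $M=1$ the last term is constant, and (2.1) is the model of Ref. [4]. Our main case is $\lambda=0$. We allow an on-site coupling $\lambda\ge0$ for one statement about the ground state, and write $\kappa=1+\lambda/4$. The *even model* is the restriction to even angular momenta.

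Let $\omega=e^{2\pi i/3}$ and $(u,v)=\mathrm{Re}\sum_x\bar u_xv_x$. The bond term equals $\frac M2(m,Jm)$, where
$$(Jm)_x=\sum_j\omega^j(\bar m_{x+e_j}+\bar m_{x-e_j}).$$
Let $\epsilon_j$ be the lattice character with $\epsilon_j(e_j)=1$ and $\epsilon_j(e_k)=-1$ for $k\ne j$. The six herringbone patterns are
$$\zeta^s_x=\pm i\omega^{2j}\epsilon_j(x),\qquad s=(j,\pm).$$
They obey $J\zeta^s=-4\zeta^s$, and the symmetries of $H$ permute them transitively. At each site their six values are at least a distance 1 apart.

The order parameter has the usual three components, $\Phi_j=(\zeta^{j,+},m)/N$. We call the system *ordered* if $\liminf_{L\to\infty}\langle|\Phi|^2\rangle>0$, and *disordered* if $\langle|\Phi|^2\rangle=O(1/N)$. At $T=0$ the average is taken in the ground state, which is unique and positive for finite $L$.

For a single rotor we define
$$\psi(b)=T\ln\mathrm{tr}\,\exp[\beta(\Theta\partial_\varphi^2+b\cos2\varphi)],\qquad \chi=\psi''(0).$$
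At $T=0$, $\psi$ is minus the ground-state energy.

## III. Analytical Methods

### A. Local form of the energy

The operator $J^2$ is the Fourier multiplier $4(\sum_jc_j^2-\sum_{j<k}c_jc_k)$, where $c_j=\cos(\mathbf k\cdot e_j)$. Hence
$$16-J^2=4\sum_j(1-c_j^2)+2\prod_j(1+c_j)+2\prod_j(1-c_j).$$
Since $8(4+J)=(4+J)^2+16-J^2$, we get $\frac12(m,(4+J)m)=\sum_xQ_x$ with
$$\begin{aligned}Q_x={}&\tfrac1{16}|4m_x+(Jm)_x|^2+\tfrac1{16}\sum_j|m_{x+e_j}-m_{x-e_j}|^2\\&+\tfrac1{64}\Big|2m_x+\sum_j(m_{x+e_j}+m_{x-e_j})\Big|^2+\tfrac1{64}\Big|\sum_j(m_{x+e_j}-m_{x-e_j})\Big|^2 .\end{aligned}$$
Put $W_x=\frac17\sum_{|y-x|\le1}Q_y$. It depends only on the ball $B_x$ of radius 2 about $x$. With $\nabla_x$ the gradient in the $M$ angles at $x$,
$$H/M=\sum_x(h_x+W_x),\qquad h_x=-\frac\Theta M\nabla_x^2-2\kappa|m_x|^2 .$$
For fixed $r\in(0,1]$ define
$$d^s_x=|m_x-r\zeta_x^s|^2,\qquad D_x=\min_s\sum_{y\in B_x}d_y^s .$$

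**Lemma 1.** There are $c,C>0$, depending only on $r$, such that
$$W_x\le CD_x,\qquad W_x+\sum_{y\in B_x}(|m_y|-r)^2\ge cD_x .\tag{3.1}$$

*Proof.* The first bound holds because $W_x$ is a nonnegative quadratic form that vanishes on each $\zeta^s$.

Suppose $W_x=0$. The second term of $Q$ makes $m$ two-periodic on $B_x$, and the third removes its constant Fourier component. Thus $m=\sum_jA_j\zeta^{j,+}$. Because $J(i\zeta^s)=4i\zeta^s$, the first term forces the $A_j$ to be real. Then
$$|m_y|^2=\sum_jA_j^2-\sum_{j<k}A_jA_k\,\epsilon_j(y)\epsilon_k(y).$$
This equals $r^2$ at every site only if one $A_j$ is $\pm r$ and the others vanish. The equations linearized at such a point have only the zero solution. So the left side of the second bound has exactly six zeros, all nondegenerate. Compactness of $\{|m_y|\le1\}$ finishes the proof. ∎

### B. Localization of states

Let $t=T/M$, write $\rho(A)=\mathrm{tr}\,\rho A$, and let $S$ be the von Neumann entropy. With a constant $f_*$ to be chosen, define
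$$F_V(\rho)=\sum_{x\in V}[\rho(h_x)-f_*]+\sum_{x:B_x\subset V}\rho(W_x)-tS(\rho|_V).$$
We write $F=F_\Lambda$, and $f$ for the single-site functional. The equilibrium state minimizes $F$. Subadditivity of $S$ and $W_x\ge0$ give $F_{U\cup V}\ge F_U+F_V$ for disjoint sets.

Let $g_\alpha$ be finitely many real Lipschitz functions of the angles with $\sum g_\alpha^2=1$. They define a measurement with probabilities $\pi_\alpha=\rho(g_\alpha^2)$ and final states $\rho_\alpha=g_\alpha\rho g_\alpha/\pi_\alpha$. Its cost is bounded by
$$\sum_\alpha\pi_\alpha F(\rho_\alpha)\le F(\rho)+\frac\Theta M\sum_\alpha\rho(|\nabla g_\alpha|^2)-t\sum_\alpha\pi_\alpha\ln\pi_\alpha .\tag{3.2}$$
The energy part is the IMS localization formula [14]. The entropy part follows from
$$S(\rho)\le S\Big(\sum\pi_\alpha\rho_\alpha\Big)\le\sum\pi_\alpha[S(\rho_\alpha)-\ln\pi_\alpha],$$
where the first step holds because the channel is unital. The same inequality holds for $f$.

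### C. Contour estimates

We use three single-site conditions:

- **(H1)** $f(\rho)\ge c_0\,\rho\big((|m|-r)^2\big)-\eta$ for every state $\rho$.
- **(H2)** Some state $\rho_0$ supported in $\{|m-r|\le\eta\}$ has $f(\rho_0)\le\eta$.
- **(H3)** $t\le\eta$ and $\Theta/M^2\le\eta$.

**Proposition 1.** Given $r\in(0,1]$ and $c_0>0$, there are $\eta_0,C,L_0$ such that (H1)–(H3) with $\eta\le\eta_0$ imply $\langle(|\Phi|-r)^2\rangle\le C\eta$ for $L\ge L_0$.

The proof compares the system with ensembles that allow only small defects, by induction on their size as in Ref. [8]. Constants $c,C$ depend only on $r$ and $c_0$. Constants $C_R$ may also depend on a length $R$, fixed in Step 5.

By (H1) and (3.1),
$$F_V(\rho)\ge c_1\sum_{x:B_x\subset V}\rho(D_x)-\eta|V| .\tag{3.3}$$

**Step 1: restricted ensembles.** A site has *label* $s$ if $d_x^s\le r^2/9$. It has at most one label, and label $s$ implies $d^s_x\le D_x$. An *$s$-island* is a connected component of the sites that do not have label $s$.

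Let $\ell_n=4^nR$, and let $n_*$ be the largest $n$ with $\ell_n\le L/10$. For $1\le n\le n_*$, let $\Omega_n^s$ be the closed set of configurations whose $s$-islands all have diameter at most $\ell_n$. Let $F^{(n)}$ be the minimum of $F$ over states supported in $\Omega_n^s$. It is attained, since $F$ has compact sublevel sets. It is nonincreasing in $n$, and by symmetry it does not depend on $s$. Equation (3.3) and a product of rotated copies of $\rho_0$ give
$$-\eta N\le F^{(n)}\le C\eta N .\tag{3.4}$$

Every translation, followed if necessary by $m\to-m$, preserves $\zeta^s$. By convexity there is a minimizer $\mu_n^s$ invariant under these operations. We choose the six minimizers as symmetry images of each other. Then $u_n=\mu_n^s(d_x^s)$ depends on neither $x$ nor $s$.

**Step 2: gluing.** Let $\partial V$ consist of the sites of $V$ within distance 4 of its complement. Let $\nu$ be a state on $V$ in which all $s$-islands of $V$ have diameter at most $\ell_n$. We claim that
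$$F_V(\nu)\ge\frac{|V|}NF^{(n)}-C\sum_{x\in\partial V}[\nu(d_x^s)+u_n+\eta].\tag{3.5}$$

Let $Y$ be the set of outside neighbors of $V$, and $Z$ the rest of the lattice. Take the product of $\nu$, of copies of $\rho_0$ aligned with $\zeta^s$ on $Y$, and of $\mu_n^s|_Z$. All sites of $Y$ have label $s$, so this state is supported in $\Omega_n^s$. Every ball contained in neither $V$ nor $Z$ meets $Y$, and $|Y|\le6|\partial V|$. Thus (3.1) gives
$$F^{(n)}\le F_V(\nu)+F_Z(\mu_n^s)+C\sum_{x\in\partial V}[\nu(d_x^s)+u_n+\eta].$$

Now enumerate the sites. By strong subadditivity [15], the entropy of any set is at least the sum, over its sites $x$, of the entropy of $x$ conditioned on all earlier sites of $\Lambda$. Averaging over translates of $Z$ gives $S(\mu_n^s|_Z)\ge|Z|S(\mu_n^s)/N$. This is Shearer's inequality, which has been used for classical ordering problems, for example in Ref. [16]. Hence $F_Z(\mu_n^s)\le|Z|F^{(n)}/N$, and (3.5) follows with (3.4).

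**Step 3: contours.** Put $\delta=r/8$. Given the angles, *mark* the sites independently with probabilities $\sin^2\vartheta_x$. Here $\vartheta_x=0$ for $\sqrt{D_x}\le\delta$, $\vartheta_x=\pi/2$ for $\sqrt{D_x}\ge2\delta$, and $\vartheta_x$ is linear in $\sqrt{D_x}$ in between. A marked site has $D_x>\delta^2$. If $x$ is unmarked, all of $B_x$ has one label, which is stable under small changes of the angles.

Link marked sites at distance at most $R$ into clusters. Let $\Gamma_0$ be the set of all marked sites. For $n\ge1$, let $\Gamma_n$ be the union of the clusters of diameter greater than $\ell_n$. In a given state put $p_n=\mathbb E|\Gamma_n|$. We write $G^k$ for the $k$-neighborhood of a set $G$.

Suppose $\Gamma_n=G$ with $1\le n\le n_*$. Then each component $U$ of $\Lambda\setminus G$ has a *type* $s$ such that

1. all sites of $U\cap G^R$ have label $s$;
2. all $s$-islands of $U$ have diameter at most $\ell_n$.

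To see this, fill in the holes of each nearest-neighbor component of $\Gamma_0\setminus G$. The resulting hulls have diameter at most $\ell_n$. The maximal hulls are disjoint and nonadjacent. Their outer boundaries are unmarked, and on the triangular lattice they are connected. Each component of $G^R$ avoids the small clusters and is too large to fit in a hole, so it avoids the hulls. Any two sites of $U$ outside the hulls can be joined by an unmarked path, by detouring along hull boundaries. They therefore have a common label $s$, which proves both properties.

The types depend only on $G$ and the angles. For $G\ne\emptyset$ this follows from property 1. For $G=\emptyset$, the complement of the hulls is connected and has diameter greater than $\ell_n$, so property 2 holds for only one $s$. The types are locally constant in the angles, since a marking of positive probability keeps positive probability nearby.

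**Step 4: the cost of measuring contours.** Let $g_G=\mathbb P(\Gamma_n=G\mid\varphi)^{1/2}$. Split each $g_G$ according to the types, which adds no gradient. We apply (3.2) to this measurement.

As a function of one $\vartheta_x$, we have $g_G^2=a\sin^2\vartheta_x+b\cos^2\vartheta_x$, where $a$ and $b$ are the probabilities of $G$ with $x$ marked and unmarked. Therefore $(\partial g_G/\partial\vartheta_x)^2\le|a-b|$. The sum over $G$ is at most twice the probability that changing the mark at $x$ changes $\Gamma_n$.

If it does, then $x$, when marked, belongs to a cluster of diameter greater than $\ell_n$. Removing $x$ leaves a piece within distance $R$ of $x$ whose diameter exceeds $(\ell_n-2R)/2\ge\ell_{n-1}$. So $x\in\Gamma_{n-1}^R$, whichever mark it has. Each $\vartheta_x$ depends on 19 sites and satisfies $|\nabla\vartheta_x|^2\le C/M$. By (H3), the gradient term in (3.2) is at most $C_R\eta p_{n-1}$.

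There are at most $C_R^k$ clusters of $k$ sites through a given site, and a cluster in $\Gamma_n$ has more than $4^n$ sites. For a suitable $\tau=\tau(R)$, therefore, $\ln\sum_Ge^{-\tau|G|}\le64^{-n}N$. The entropy of $\Gamma_n$ is then at most $\tau p_n+64^{-n}N$. The types add at most $(6p_n+1)\ln6$. Since $p_n\le p_{n-1}$, the total cost is at most
$$E_n=C_R\eta\,(p_{n-1}+64^{-n}N+1).\tag{3.6}$$

**Step 5: large contours are rare.** Suppose $F(\rho)\le F^{(n)}$, and let $2\le k\le R-4$. For each outcome, divide $\Lambda$ into $G^k$ and the six sets $V_s$ of remaining sites of type $s$. Apply (3.3) to $G^k$ and (3.5) to each $V_s$. The set $\partial V_s$ lies in $G^{k+4}\setminus G^k$, so its sites have label $s$. The bulk terms sum to at least $F^{(n)}-C\eta|G^k|$.

Put $a_k=\mathbb E\sum_{x\in\Gamma_n^k}D_x$. Superadditivity and (3.2) give
$$c_1a_{k-2}\le C(a_{k+4}-a_k)+\mathcal E,\qquad \mathcal E=CR^2(u_n+\eta)p_n+E_n .\tag{3.7}$$
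We also have $\delta^2p_n\le a_k\le C(k+1)^2p_n$.

If $\mathcal E<c_1\delta^2p_n/2$, then (3.7) implies $a_{k+4}\ge(1+c)a_{k-2}$. For $R$ a multiple of 6, iteration yields $(1+c)^{R/6}\delta^2\le CR^2$. We fix $R$ so large that this is false. Hence $\mathcal E\ge c_1\delta^2p_n/2$.

It follows that there is a constant $u_*>0$ such that, for $u_n\le u_*$ and small $\eta$,
$$p_n\le C_R\eta\,(p_{n-1}+64^{-n}N+1).$$
Equations (3.3) and (3.4) give $p_0\le C\eta N$ whenever $F(\rho)\le F^{(1)}$. Thus, if $u_1,\dots,u_n\le u_*$ and $F(\rho)\le F^{(n)}$, then for small $\eta$
$$p_k\le C_R\eta\,(64^{-k}N+1),\qquad0\le k\le n,\tag{3.8}$$
with a constant independent of $n$.

**Step 6: closing the induction.** Consider a configuration in $\Omega_{n+1}^s$. The outer boundary of an $s$-island is connected, is necessarily marked, and has at least the diameter of the island. Each island therefore lies within distance $\ell_{k+1}+1$ of $\Gamma_k$ for some $k\le n$. The number of sites without label $s$ is at most
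$$C\sum_{k\le n}\ell_{k+1}^2|\Gamma_k| .\tag{3.9}$$
Under (3.8) this has mean at most $C_R\eta N$, because $16^n\le N$.

We apply this to $\mu_{n+1}^s$, whose free energy is $F^{(n+1)}$. The sites with label $s$ contribute at most $\sum_x\mu^s_{n+1}(D_x)\le C\eta N$ to $Nu_{n+1}$, and every other site contributes at most 4. Hence $u_{n+1}\le C_R\eta\le u_*$. The case $n=0$ uses only the bound on $p_0$, so $u_n\le u_*$ for all $n\le n_*$.

The equilibrium state has $F\le F^{(n_*)}$, so it satisfies (3.8) up to $n_*$. Since $N\le C_R16^{n_*}$, we get $\mathbb P(\Gamma_{n_*}\ne\emptyset)\le C_R\eta$. If $\Gamma_{n_*}$ is empty, the configuration lies in some $\Omega^s_{n_*}$ and (3.9) applies. Therefore
$$\Big\langle\min_s\frac1N\sum_xd_x^s\Big\rangle\le C_R\eta .$$
The three vectors $\zeta^{j,+}/\sqrt N$ are orthonormal, so Proposition 1 follows. ∎

### D. Expansion about a Gaussian measure

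**Proposition 2.** Let $T>0$. Suppose that $\psi(b)-\psi(0)\le b^2/(2a_1)$ for all $b$, with some $a_1>4\kappa$. Then the system is disordered for all large $M$. The same holds for the even model, with its own $\psi$.

*Proof.* In the Feynman–Kac representation a free rotor is a Brownian loop on the circle. Regard $z(\tau)=e^{2i\varphi(\tau)}$ as a centered vector of norm $\sqrt\beta$ in the real Hilbert space $L^2([0,\beta];\mathbb R^2)$. Let $\nu_M$ be the free law of $X=\sqrt M\,m$. Choose $a\in(4\kappa,a_1)$. The path measure is proportional to
$$e^{-(X,AX)/2}\prod_x\varrho_M(dX_x),\qquad A=a-\lambda+J\ge a-4\kappa>0,$$
where $\varrho_M\propto e^{a\|X\|^2/2}\nu_M$ is normalized.

*Single-site limit.* Hölder's inequality for traces gives, first for step functions $b(\tau)$ and then by density,
$$\ln\mathbb E\,e^{(b,z)}\le\int_0^\beta[\psi(|b(\tau)|)-\psi(0)]\,d\tau\le\frac{\|b\|^2}{2a_1}.$$
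The final bound also holds for $X$. For a finite-rank projection $P$ and any $a'<a_1$, it bounds $\mathbb E\,e^{a'\|PX\|^2/2}$ uniformly in $M$.

For the remainder $y=(1-P)z$ we use the inequality of Ref. [17] for independent centered Hilbert-space vectors:
$$\mathbb E\cosh\Big(\theta\Big\|\sum_{k=1}^My_k\Big\|\Big)\le\big(\mathbb E[e^{\theta\|y\|}-\theta\|y\|]\big)^M .$$
Here $\|y\|\le\sqrt\beta$, and $\mathbb E\|y\|^2\to0$ as $P\to1$. Given $\varepsilon>0$, we can thus choose $P$ so that the right side is at most $e^{M\varepsilon\theta^2}$ for all $\theta\ge0$. Replacing $\theta$ by $\theta/\sqrt M$ and averaging over a Gaussian $\theta$ gives $\mathbb E\,e^{k\|(1-P)X\|^2}\le(1-4k\varepsilon)^{-1/2}$ for $4k\varepsilon<1$.

By Hölder's inequality, $\mathbb E\,e^{a'\|X\|^2/2}$ is now bounded uniformly in $M$ for every $a'<a_1$. The central limit theorem implies that $\varrho_M$ converges, with its moments, to a centered Gaussian measure $\gamma$ with trace-class covariance $\Sigma$. In particular there are couplings of $\varrho_M$ and $\gamma$ with $\varepsilon_M=\mathbb E\|X-X'\|\to0$.

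*Defects.* At each site write $\varrho_M=\gamma+\Delta$. To generate correlations, add to $\Delta$ at two sites a source $\xi_x(v_x,X_x)\varrho_M$, with $\|v_x\|=1$ and complex $|\xi_x|\le\xi$. Expand the product and integrate out the Gaussian sites. Relative to the Gaussian partition function, a defect set $U$ has weight
$$w(U)=\det(1-\Sigma\mathcal G_U)^{-1/2}\int e^{-(X,BX)/2}\prod_{x\in U}\Delta(dX_x).\tag{3.10}$$
Here $\mathcal G_U$ is the compression of $\mathcal G=(A^{-1}+\Sigma)^{-1}$ to $U$, and $B=(\mathcal G_U^{-1}-\Sigma)^{-1}$.

To check (3.10), note that the interacting Gaussian measure has covariance $\Sigma-\Sigma\mathcal G\Sigma$. Its marginal on $U$ therefore has density $\det(1+\Sigma B)^{1/2}e^{-(X,BX)/2}$ relative to $\gamma^{\otimes U}$. The operator $B$ is a Schur complement, so $a-4\kappa\le B\le\|A\|$. The determinant factor is at most $C^{|U|}$.

*Decoupling.* We have
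$$\mathcal G=A-A\Sigma^{1/2}(1+\Sigma^{1/2}A\Sigma^{1/2})^{-1}\Sigma^{1/2}A .$$
The operator being inverted is bounded, strictly positive and of range one, so its inverse decays exponentially by a Neumann series. Hence, for some $\mu>0$, the trace norm of $\mathcal G_{xy}$ is at most $Ce^{-2\mu|x-y|}$ when $|x-y|>1$.

For each pair in $U$ with $|x-y|>\ell$, multiply $\mathcal G_{xy}$ and $\mathcal G_{yx}$ by a complex number $s_{xy}$ with $|s_{xy}|\le e^{\mu|x-y|}$. As $\ell\to\infty$, this changes $\mathcal G_U$ by $o(1)$ in operator norm and by $o(1)|U|$ in trace norm. Fix $\ell$ large. Then (3.10) is analytic in these parameters, the determinant factor stays below $C^{|U|}$, and $B$ stays bounded with $\mathrm{Re}\,B\ge(a-4\kappa)/2$.

Consequently $|e^{-(X,BX)/2}|\le C^{|U|}$, even after each real $X_x$ is shifted by a complex vector of norm at most one. By Cauchy's formula, a bound of the same form holds for derivatives in unit directions, one per site. Using the couplings at each defect site, we obtain
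$$|w(U)|\le[C(\varepsilon_M+\xi)]^{|U|}.$$

Write each evaluation at $s_{xy}=1$ as the value at 0 plus the difference. Each difference gains a factor $(e^{\mu|x-y|}-1)^{-1}$. Join $x$ and $y$ if their difference is taken or if $|x-y|\le\ell$. The weights factorize over the connected components of this graph. These components are polymers, which are compatible when more than $\ell$ apart.

To sum the polymers through a given site, first choose a spanning tree. All choices of further edges contribute at most $C^{|U|}$. The sum over trees is then $O(\varepsilon_M+\xi)$ for small $\varepsilon_M+\xi$. This remains true with an extra weight $e^{|U|+d}$, where $d=\frac\mu2(\mathrm{diam}\,U+\ell|U|)$.

For large $M$ and small $\xi$, the sum of $|w|e^{|U|+d}$ over polymers incompatible with any $U_0$ is thus at most $|U_0|$. By the Kotecký–Preiss theorem [18], the logarithm of the partition function has a cluster expansion that converges with the weights $e^d$. Differentiating in the two sources gives, uniformly in $L$,
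$$|\mathbb E\,(v_x,X_x)(v_y,X_y)|\le Ce^{-\mu|x-y|/2},\qquad x\neq y .$$

The Duhamel function $\mathbb E(\beta^{-1}\int\Phi_j\,d\tau)^2$ is therefore $O(1/N)$. The spectral representation and $x\coth x\le1+x^2/3$ show that $\langle\Phi_j^2\rangle$ exceeds it by at most
$$\frac\beta{12}\langle[\Phi_j,[H,\Phi_j]]\rangle\le\frac{2\beta\Theta}{3MN}.\qquad∎$$

### E. Angular momentum representation

The next bound adapts the mean-field bounds known for ferromagnets [19].

**Proposition 3.** If $q=(6+\lambda)/(4\Theta)<1$, the ground state is disordered for every $M$, with exponentially decaying correlations. Moreover, a single even rotor obeys $\psi'(b)\le b/(4\Theta)$ for all $\Theta>0$, $b\ge0$ and $T\ge0$.

*Proof.* The ground state is positive, so it belongs to the even model. We treat that model at finite $\beta$ and then let $\beta\to\infty$. Index the rotors by $i$ and put $\theta_i=2\varphi_i$. The kinetic energy is $4\Theta\sum n_i^2$ with integer $n_i$. The interaction is a sum of terms $-\gamma_{ij}\cos(\theta_i\pm\theta_j-\alpha_{ij})$, with $\gamma_{ij}\ge0$ and $\sum_j\gamma_{ij}\le6+\lambda$.

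For classical interactions of this form, the modulus of the expectation of any character is bounded by its value at $\alpha=0$ [20]. Brownian loops are limits of classical rotor chains, so the same holds here. We may thus set $\alpha=0$.

Fix a rotor $k$ and let $z_i$ be the operator that raises $n_i$ by one. Put $G_i(\tau)=\langle z_i^{\pm1}(\tau)\cos\theta_k(0)\rangle$, which does not depend on the sign. In the basis of the $n_i$, all terms of the Dyson expansion are nonnegative.

For $i\ne k$, the insertion raises $n_i$ from some $\nu-1$ to $\nu$ at time $\tau$. By periodicity, an interaction with some rotor $j$ lowers it from $\nu$ to $\nu-1$. We modify the term as follows.

- If $\nu\ge1$, take the first such event after $\tau$ and lower $n_i$ by one in between.
- If $\nu\le0$, take the last such event before $\tau$ and raise $n_i$ by one in between.

In both cases the two jumps of $n_i$ disappear, and $n_i^2$ falls by at least one on the whole interval. Apart from the factor $\gamma_{ij}/2$, what remains is a term of $G_j$. Given $j$ and the signed time difference $u$, this map is injective. Hence
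$$G_i(\tau)\le\sum_j\frac{\gamma_{ij}}2\int_{-\beta}^{\beta}e^{-4\Theta|u|}G_j(\tau+u)\,du\le q\max_{j:\gamma_{ij}>0}\sup G_j .$$
Iterating gives $G_i\le q^{|x-y|}$ for rotors at sites $x$ and $y$.

For one rotor in a field, the removed event has weight $b/2$, and what remains is a term of the partition function. This gives the last assertion. ∎

## IV. Mean-Field Theory

The function $\psi$ is even and analytic, with $\psi''>0$ and $\psi'(\infty)=1$. Define
$$I(u)=\sup_b[bu-\psi(b)],\qquad \mathcal V(u)=I(u)-2\kappa u^2,\qquad0\le u\le1 .$$
A minimizer $r$ satisfies $r=\psi'(4\kappa r)$. For $\lambda=0$ this is the self-consistency equation of Ref. [4], whatever the value of $M$.

We call $(\Theta,T)$ *regular* if the minimizer is unique and $\mathcal V''(r)>0$. In that case, for some $c_0>0$,
$$\mathcal V(u)\ge\mathcal V(r)+c_0(u-r)^2 .\tag{4.1}$$

**Almost all points are regular.** Regularity is an open condition for $T>0$. Fix $(\Theta,T)$ and vary $\kappa>0$. Two minimizers produce a kink in the concave function $\kappa\mapsto\min\mathcal V$. A degenerate minimizer makes $4\kappa$ a critical value of the analytic function $I'(u)/u$. Each happens for only countably many $\kappa$. By scaling, the irregular set at fixed $\kappa$ meets each ray of the $(\Theta,T)$ plane in a countable set, so it has measure zero.

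**Regular points with $r=0$.** The Legendre transform of (4.1) is the hypothesis of Proposition 2, with $a_1=4\kappa+2c_0$.

**Regular points with $r>0$.** Take $f_*=\mathcal V(r)$. We show that (H1)–(H3) hold for any $\eta>0$ once $M$ is large. Condition (H3) is immediate.

For (H1), measure $m$ with a fixed smooth partition of unity whose supports have diameter at most $\varepsilon$. The cost in (3.2) vanishes as $M\to\infty$. In an outcome with $u=|\rho_\alpha(m)|$, the variational principle for independent rotors in a field gives
$$-\frac\Theta M\rho_\alpha(\nabla^2)-tS(\rho_\alpha)\ge I(u).$$
With (4.1), this yields $f(\rho_\alpha)\ge c_0\rho_\alpha((|m|-r)^2)-C\varepsilon$. Averaging over outcomes proves (H1).

For (H2), start from independent rotors in the field $4\kappa r$. This state has $f\le0$, and $m$ has mean $r$ and variance at most $1/M$. Make a two-outcome measurement with $g_1=1$ for $|m-r|\le\eta/2$ and $g_1=0$ for $|m-r|\ge\eta$. The first outcome has probability tending to one, and the second has $f\ge-\eta$ by (H1). By (3.2), the first has $f\le o(1)$.

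**Temperature dependence.** Let $\kappa<\Theta<1.26\kappa$.

At $T=0$, Proposition 3 gives $4\kappa\psi'(b)/b\le\kappa/\Theta<1$. For $|b|\le4\kappa$ the lowest level is simple and uniformly isolated, so the thermal corrections to $\psi''$ are $O(\beta e^{-c\beta})$. At small $T$, therefore, $r=0$ is the only self-consistent solution, and it is regular. The same holds for $T>4\kappa$, because $\psi''\le1/T$.

For intermediate temperatures put $x=\Theta/T$. Second-order perturbation theory gives, in agreement with Ref. [4],
$$4\Theta\chi=\frac{1+(2x+\frac12)e^{-x}-2\sum_{n\ge2}e^{-xn^2}/(n^2-1)}{1+2\sum_{n\ge1}e^{-xn^2}} .\tag{4.2}$$
At $x=2$ the numerator exceeds 1.608 and the denominator is below 1.272, so $4\Theta\chi>1.264$. Thus $\mathcal V''(0)=1/\chi-4\kappa<0$ near the line $T=\Theta/2$, and every minimizer there is positive.

## V. Results and Discussion

We begin with the original model.

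**Theorem 1.** Let $M=1$. For every $\varepsilon>0$ there are $\varepsilon_0>0$ and $L_0$ such that
$$\langle(|\Phi|-1)^2\rangle\le\varepsilon\quad\text{for }0<\Theta\le\varepsilon_0,\quad0\le T\le\varepsilon_0,\quad L\ge L_0 .$$
For $\Theta>3/2$ the ground state is disordered. The model therefore has a quantum phase transition.

*Proof.* Take $r=c_0=1$, and choose $f_*$ so that $\min f=0$. Since $|m|=1$, (H1) holds. Measure the single-rotor equilibrium state with a smooth partition into arcs of length at most $\eta/2$. By (3.2), some outcome has $f\le C_\eta(\Theta+T)$. Rotating this outcome gives (H2) for small $\Theta$ and $T$, and (H3) then holds too. Now apply Propositions 1 and 3. ∎

No relation between $\Theta$ and $T$ is required, so the theorem includes the regime where tunneling separates even and odd rotor states.

Section IV and Propositions 1 and 2 give the phase diagram at large $M$.

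**Theorem 2.** Let $(\Theta,T)$ be regular, with minimizer $r$.

1. If $r>0$ and $T\ge0$, the system is ordered for all large $M$, and
$$\lim_{M\to\infty}\limsup_{L\to\infty}\langle(|\Phi|-r)^2\rangle=0 .$$
2. If $r=0$ and $T>0$, the system is disordered for all large $M$.

The thermodynamic limit is taken at fixed $M$, so fluctuations on all length scales are included.

**Theorem 3 (reentrance).** Fix $\lambda\ge0$. For every $\Theta$ in an open subset of full measure of $(\kappa,1.26\kappa)$, there are temperatures $0<T_1<T_2<T_3$ and a finite $M_0$ such that, for all $M\ge M_0$:

1. The system is disordered at $T_1$, ordered at $T_2$, and disordered at $T_3$.
2. The even model is disordered at all three temperatures.
3. If also $\Theta>(6+\lambda)/4$, the ground state is disordered.

*Proof.* The regular points form an open set of full measure. By Fubini's theorem, for $\Theta$ in an open subset of full measure there is a regular $T_2$ near $\Theta/2$ with $r>0$. Choose $T_1$ small and $T_3>\max(4\kappa,T_2)$. Part 1 follows from Sect. IV and Theorem 2.

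For even rotors, Proposition 3 supplies the hypothesis of Proposition 2 at every positive temperature, with $a_1=4\Theta>4\kappa$. This proves part 2. Part 3 is Proposition 3. ∎

For the pure APR coupling, $\lambda=0$, the window is $1<\Theta<1.26$. This is essentially the whole reentrant window of the mean-field calculation in Ref. [4]. For $\lambda=4$ and almost every $\Theta\in(2.5,2.52)$, all three parts apply: a finite-range two-dimensional system with a disordered ground state acquires herringbone long-range order on heating.

Thus neither the low dimension, nor the frustration, nor the sixfold degeneracy restricts thermally induced order to short range. Parts 1 and 2 together establish, at large $M$, the contrast that Ref. [6] observed numerically at $M=1$. Its origin is the Curie term $2xe^{-x}$ in (4.2), which comes from the doublet of angular momenta $\pm1$.

## VI. Summary and Conclusions

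We have proved that the quantum APR model has a herringbone phase extending to zero temperature, and that quantum fluctuations melt its ground state at large rotational constant. With a large but finite number of rotors per site, the reentrance predicted by mean-field theory occurs as true long-range order, and it requires odd angular momenta.

Several questions remain open. We have not estimated $M_0$, and we do not prove reentrance for $M=1$, where the evidence is still that of Refs. [5,6]. For $\lambda=0$, the lower disordered phase in the reentrant window is established at each sufficiently small positive temperature, with $M_0$ depending on that temperature, but not at $T=0$. Our methods also do not determine the order of the transitions.
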